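\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\PL}{\mathsf{PL}}
\DeclareMathOperator{\Diff}{\mathsf{Diff}}
\newcommand{\id}{\mathsf{id}}
\renewcommand{\setminus}{\smallsetminus}

\title[Smoothable groups of PL homeomorphisms]{Smoothable groups of piecewise linear homeomorphisms of the interval and Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Triestino conjectured that a finitely generated group of piecewise linear homeomorphisms of the interval which is conjugate to a group of $C^\infty$ diffeomorphisms embeds in Thompson's group $F$. We prove this for all groups whose recurrent breakpoints are periodic, in a stronger form: it is enough to be a monotone factor of a $C^2$ action, and the group is then topologically conjugate to a subgroup of $F$. This characterizes the finitely generated subgroups of $F$ up to conjugacy.

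\smallskip
{\noindent\footnotesize \textbf{MSC\textup{2020}:} Primary 37C85, 57M60. Secondary 37E05, 20F65.}
\end{abstract}

\maketitle

\section{Introduction}

Let $\PL([0,1])$ be the group of orientation-preserving piecewise linear (PL) homeomorphisms of $[0,1]$ with finitely many breakpoints. Thompson's group $F$ is the subgroup whose slopes are powers of $2$ and whose breakpoints are dyadic. A group of homeomorphisms is \emph{$C^r$ smoothable} if it is topologically conjugate to a group of $C^r$ diffeomorphisms. By a theorem of Ghys and Sergiescu \cite{GS}, the group $F$, and hence each of its subgroups, is $C^\infty$ smoothable.

Close relatives of $F$ behave differently. Bonatti, Lodha, and Triestino \cite{BLT} proved that the Brown--Thompson--Stein groups with slope group of higher rank are not $C^2$ smoothable. Brum, Matte Bon, Rivas, and Triestino \cite{BMRT} excluded faithful actions of class $C^r$, $r>1$, for these groups. Triestino \cite{T} treated the groups $F_\alpha$ with Diophantine slope $\alpha$, in a regularity above $C^2$ depending on $\alpha$. In parallel, Lodha \cite{Lodha}, Hyde and Moore \cite{HM}, and Belk, Hyde, and Moore \cite{BHM} showed that many of these groups, and also $F_{3/2}$, do not embed in $F$. The following conjecture proposes a common explanation.

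\begin{conj}[Triestino \cite{T}]\label{conj}
Every finitely generated, $C^\infty$ smoothable subgroup of $\PL([0,1])$ embeds in $F$.
\end{conj}

Each of the results above finds a specific obstruction, such as a group of germs of higher rank or a local irrational rotation. The conjecture asks for something else, namely to build an embedding in $F$ out of a smooth action. We do this under one hypothesis on the breakpoints.

A point $x$ has a right \emph{side} $x^+$ and a left side $x^-$. Given $G\le\PL([0,1])$, we call a side of $x$ \emph{periodic} if some element of $G$ fixes $x$ and has slope different from $1$ on that side.

\begin{dfn}
A group $G\le \PL([0,1])$ is \emph{tame} if, for every breakpoint $b$ of an element of $G$, each side from which the orbit $G\cdot b$ accumulates at $b$ is periodic.
\end{dfn}

It is enough to check this at the breakpoints of the generators. The Bieri--Strebel groups on $[0,1]$ \cite{BS} are tame, and they include all the examples above. So are the groups without recurrent breakpoints, and all finitely generated subgroups of $F$ (Lemma \ref{l.tame}). The definition involves no arithmetic condition on slopes or breakpoints, and no assumption of minimality.

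\begin{thm}\label{t.main}
For a finitely generated tame group $G\le\PL([0,1])$, the following are equivalent.
\begin{enumerate}
\item $G$ is topologically conjugate to a subgroup of $F$.
\item $G$ is $C^\infty$ smoothable.
\item $G$ is $C^2$ smoothable.
\item There are an action $g\mapsto\widetilde g$ of $G$ on $[0,1]$ by $C^2$ diffeomorphisms and a continuous non-decreasing surjection $\varphi:[0,1]\to[0,1]$ such that $\varphi\widetilde g=g\varphi$ for all $g\in G$.
\end{enumerate}
In particular, Conjecture \ref{conj} holds for tame groups.
\end{thm}

\begin{cor}\label{c.char}
A finitely generated group of homeomorphisms of $[0,1]$ is conjugate to a subgroup of $F$ if and only if it is both $C^2$ smoothable and conjugate to a tame subgroup of $\PL([0,1])$.
\end{cor}

For locally moving groups (see Section \ref{s.lm}) the result becomes a statement about abstract groups.

\begin{cor}\label{c.lm}
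Let $G\le\PL([0,1])$ be finitely generated, tame, and locally moving, with independent groups of germs at the endpoints. Then $G$ admits a faithful $C^2$ action on $[0,1]$ if and only if it embeds in $F$.
\end{cor}

This applies to every finitely generated Bieri--Strebel group on $[0,1]$. We stress that we do not settle Conjecture \ref{conj} in full. Tameness depends on the PL model: it is lost if one conjugates $F$ by a PL map with a break at an irrational point. By Theorem \ref{t.main}, the conjecture would follow from a positive answer to the next question.

\begin{ques}
Is every finitely generated smoothable subgroup of $\PL([0,1])$ conjugate to a tame one?
\end{ques}

The proof starts from a fact also exploited in \cite{BLT}: in a smooth model, an element has derivative $1$ at an endpoint of its support. Seen in the PL coordinate, the Lebesgue measure of the smooth model then looks like an atom at such a point, and two such points cannot be too close to each other. This replaces the Herman--Yoccoz theory used in \cite{T}. From it we deduce that breakpoints can be given heights, which behave like the inverse denominators of dyadic rationals. Cutting intervals repeatedly at their highest point produces the binary tree on which $F$ acts.

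Several steps adapt known ideas. The distortion estimates are those of Denjoy and Schwartz (see \cite{Navas}), and Lemma \ref{l.desc} is a variant of the first return arguments behind Ma\~n\'e's theorem \cite{Mane}. Proposition \ref{p.fellow} is a hyperbolicity statement, in the spirit of Nekrashevych \cite{Nek} and Deroin \cite{Deroin}. The sliding argument in Proposition \ref{p.finite} is modeled on Imanishi's theorem (see \cite{GLP}). The heights are related to Duminy's theorem and to its version for minimal actions \cite{ends}, and the tree is the Cartesian tree of Vuillemin \cite{Vui}.

\section{Tame groups}

From now on $G\le\PL([0,1])$ is generated by a finite symmetric set $S$. We write $D_+g$ for the right derivative and $|I|$ for the length of an interval. Let $B$ be the finite set formed by $0$, $1$, and the breakpoints of the elements of $S$. Set $P=G\cdot B$ and $X=\overline P$. The set $P$ is a finite union of orbits, and consists of $0$, $1$, and the breakpoints of the elements of $G$.

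The components of $[0,1]\setminus X$ are called \emph{gaps}. Every element of $G$ maps each gap affinely onto a gap. A side of a point is \emph{active} if $P$ accumulates at the point from that side.

\begin{lem}\label{l.tame}
If $G$ is tame, then every active side of a point of $P$ is periodic. If $G\le F$, then $G$ is tame.
\end{lem}

\begin{proof}
By symmetry we only consider right sides. Let $b\in P\setminus\{1\}$ be such that $b^+$ is not periodic. For $y=g(b)$, the number $\lambda(y)=D_+g(b)$ does not depend on $g$. Suppose that we have a positive function $\ell$ on $G\cdot b$ such that
\begin{equation}\label{eq.height}
\ell(sy)=D_+s(y)\,\ell(y)\quad\text{for all but finitely many pairs }(s,y),\ s\in S,
\end{equation}
and a constant $c>0$ such that no interval $(y,y+c\,\ell(y))$ meets $B$. We claim that $b^+$ is not active. The Schreier graph of the orbit is connected, and $\lambda/\ell$ changes along only finitely many of its edges, so $\lambda/\ell$ is bounded. Thus for small $\varepsilon$ the intervals $J_y=(y,y+\varepsilon\lambda(y))$ avoid $B$, and $sJ_y=J_{sy}$ for all $s\in S$. Their union is invariant and avoids $B$, so it avoids $P$.

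If $G$ is tame, let $\ell(y)>0$ be the distance from $y$ to $(G\cdot b\cup\{1\})\cap(y,1]$. The intervals $(y,y+\ell(y))$ are disjoint and permuted by $G$, and only finitely many of them meet $B$. Hence both conditions hold.

If $G\le F$, let $\ell(y)$ be the inverse of the denominator of the dyadic rational $y$. Then \eqref{eq.height} holds, and distinct dyadic rationals satisfy $|y-z|\ge\ell(y)\ell(z)$. So the claim applies again.
\end{proof}

In the rest of the paper $G$ is tame.

\begin{lem}\label{l.expand}
On every active side, some element of $G$ has slope at least $2$.
\end{lem}

\begin{proof}
For sides of points of $P$ this follows from Lemma \ref{l.tame}. By symmetry, consider an active side $x^+$ with $x\notin P$. Choose $\delta_0>0$ such that for each $c\in B\setminus\{0\}$, either $(c-\delta_0,c)$ avoids $P$, or some element fixing $c$ is affine with slope larger than $1$ on $[c-\delta_0,c]$.

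Take $z\in P$ with $0<z-x<\delta_0/2$, and a word in $S$ sending $z$ into $B$. Apply its letters one at a time, until the image of $(x,z]$ first contains a point $c\in B$. We obtain $w\in G$ and $z'\in(x,z]$ such that $w$ is affine on $[x,z']$ and $w(z')=c$. The interval $(w(x),c)$ meets $P$. So if it is shorter than $\delta_0$, a power of an element fixing $c$ stretches it affinely to length at least $\delta_0$. In all cases we get slope at least $\delta_0/(z-x)$ at $x^+$.
\end{proof}

\begin{dfn}
A \emph{cusp} is a point $p\in(0,1)$ for which some element of $G$ is the identity on a left neighborhood of $p$, but on no right neighborhood of $p$.
\end{dfn}

The cusps form an invariant subset of $P$. We use a result of Brin and Squier \cite{BrinSquier}: if a PL homeomorphism of a compact interval has no interior fixed point, then its centralizer in the PL group of that interval is cyclic.

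\begin{lem}\label{l.dense}
Every open interval $U\subset X$ contains a cusp.
\end{lem}

\begin{proof}
Suppose not, and let $J\supset U$ be a maximal open subinterval of $(0,1)$ without cusps. Let $H$ be the group induced on $J$ by its stabilizer. A commutator in $H$ is the identity near the left end of $J$, hence on all of $J$, as $J$ contains no cusp. So $H$ is abelian. If $h\in H$ moves a point $x$, then $H$ preserves the component of the support of $h$ containing $x$, and acts on it as a cyclic group by \cite{BrinSquier}. Hence all $H$-orbits are nowhere dense. But $P\cap J$ is a finite union of $H$-orbits, and it is dense in $U$.
\end{proof}

Let $\Sigma\subset G$ be finite. A \emph{$\Sigma$-path} from $x$ is a sequence $s_1,s_2,\ldots$ of elements of $\Sigma$. We always write $g_0=\id$ and $g_k=s_k\cdots s_1$. The path \emph{visits} the points $g_k(x)$, and its \emph{slopes} are the numbers $D_+g_k(x)$.

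\begin{dfn}
A side $x^+$ is \emph{level-finite} if, for every finite $\Sigma\subset G$ and every $A\ge1$, the $\Sigma$-paths from $x$ with all slopes in $[1/A,A]$ produce only finitely many germs at $x^+$.
\end{dfn}

This property is invariant under $G$, and it suffices to check it for $\Sigma=S$. A right side which is not active is level-finite. Indeed it lies in a gap, and a germ is determined by the image of that gap, whose length is bounded below.

\section{Control of distortion at cusps}

In Sections 3--5 we assume condition (4) of Theorem \ref{t.main}. Let $\mu$ be the image of Lebesgue measure under $\varphi$. It is a probability measure of full support, possibly with atoms. The \emph{distortion} of $g\in G$ on an interval $I$ is
\[
\kappa(g,I)=\sup\,\log\frac{\mu(gE)\,\mu(E')}{\mu(E)\,\mu(gE')},
\]
where $E,E'\subset I$ are Borel sets of positive measure. It depends only on $g|_I$. We have $\kappa(g^{-1},gI)=\kappa(g,I)$ and $\kappa(hg,I)\le\kappa(g,I)+\kappa(h,gI)$. If $L$ is a Lipschitz constant for $\log D\widetilde s$, then $\kappa(s,I)\le L\mu(I)$, and in particular $e^{-L}\mu(E)\le\mu(sE)\le e^L\mu(E)$ for all $E$. If $L$ works for all $s\in\Sigma$, then along any $\Sigma$-path
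\begin{equation}\label{eq.denjoy}
\kappa(g_n,I)\le L\sum_{k<n}\mu(g_kI).
\end{equation}

For a cusp $p$, write $I_t=[p,p+t)$ and $m(t)=\mu(I_t)$. Then
\begin{equation}\label{eq.slow}
\lim_{t\to0}\frac{m(at)}{m(t)}=1\quad\text{for every }a>0.
\end{equation}
This is clear if $p$ is an atom. Otherwise, take an element which is the identity to the left of $p$ and has slope $\rho<1$ at $p^+$. Its distortion on $[p-t,p+t)$ tends to $0$, so $m(\rho t)/m(t)\to1$, and \eqref{eq.slow} follows by monotonicity.

\begin{lem}\label{l.key}
Let $p$ be a cusp, and let $f\in G$ fix $p$, with $\rho=D_+f(p)<1$. Let $M>0$, and let $B'\subset P$ be finite. For all sufficiently small $t$, the following holds whenever $g,g'\in G$ are affine on $I_t$ with distortion at most $M$.
\begin{enumerate}
\item If $g(p)\ne g'(p)$, then $|g(p)-g'(p)|\ge\rho^2\min\{|gI_t|,|g'I_t|\}$.
\item If $D_+g(p)\le M$, then the interior of $gI_t$ avoids $B'$.
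\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $y=g(p)$ and $g'(p)=y+d$, say with $d>0$. If the inequality fails, the intervals
\[
\Delta_1=[y+d,\,y+d/\rho),\qquad \Delta_2=[y+d/\rho,\,y+d/\rho^2)
\]
lie in both $gI_t$ and $g'I_t$. Since $g^{-1}\Delta_1=fg^{-1}\Delta_2$, the ratio $\mu(\Delta_2)/\mu(\Delta_1)$ is bounded below in terms of $M$ and $f$. On the other hand, $g'^{-1}\Delta_1=I_u$ and $g'^{-1}(\Delta_1\cup\Delta_2)=I_{(1+1/\rho)u}$ for some $u<t$. By \eqref{eq.slow}, the same ratio is arbitrarily small when $t$ is small.

(2) Suppose that $c\in B'$ is interior to $gI_t$. The point $y=g(p)\in P$ satisfies $0<c-y<Mt$. For small $t$ this forces $c^-$ to be active, hence periodic. For each such $c$, fix in advance an element $f_c$ fixing $c$, with slope $\rho_c<1$ at $c^-$. For small $t$ it is affine on $[y,c]$, and the ratio $\mu([f_c(y),c))/\mu([y,c))$ is bounded below in terms of $f_c$. But if $g^{-1}[y,c)=I_u$, then $g^{-1}[f_c(y),c)=I_u\setminus I_{(1-\rho_c)u}$. Again \eqref{eq.slow} gives a contradiction.
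\end{proof}

\begin{lem}\label{l.horizontal}
If $p$ is a cusp, the group of germs at $p^+$ of its stabilizer is cyclic, and $p^+$ is level-finite.
\end{lem}

\begin{proof}
We first claim that there is no infinite $\Sigma$-path from a cusp $p$ whose slopes lie in some $[1/A,A]$ and which visits each point at most $N$ times. Suppose there is one. Set $Q=N(A^2\rho^{-2}+1)$. Take $t$ as in Lemma \ref{l.key}, for $M=\max\{A,LQ\}$ and for the set $B'$ of breakpoints of the elements of $\Sigma$.

Assume that $g_0,\ldots,g_n$ are affine on $I_t$ with distortion at most $M$. By part (2) of that lemma, $g_{n+1}$ is affine on $I_t$. By part (1), distinct points among $g_0(p),\ldots,g_n(p)$ are at least $\rho^2t/A$ apart. The intervals $g_0I_t,\ldots,g_nI_t$ have length at most $At$, so they cover each point at most $Q$ times. By \eqref{eq.denjoy}, $\kappa(g_{n+1},I_t)\le M$. By induction, all the points visited by the path are $\rho^2t/A$ apart, so there are finitely many of them. This proves the claim.

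The slopes at $p^+$ of the stabilizer form a subgroup of the finitely generated group of all slopes. If it is not cyclic, there are $f_1,f_2$ fixing $p$ with multiplicatively independent slopes $\rho_1<1<\rho_2$ at $p^+$. The orbit of a point of $P$ just to the right of $p$ is then dense in a right neighborhood of $p$. By Lemma \ref{l.dense}, there are cusps $p'>p$ arbitrarily close to $p$. Starting from such a $p'$, apply $f_1$ when the current slope is at least $1$, and $f_2$ otherwise. This path has slopes in $[\rho_1,\rho_2]$ and never visits a point twice, contrary to the claim.

Finally, if $p^+$ is not level-finite, K\"onig's lemma gives an infinite $S$-path from $p$, with slopes in some $[1/A,A]$, whose germs at $p^+$ are pairwise distinct. As the group of germs is cyclic, it visits each point a bounded number of times. This contradicts the claim.
\end{proof}

\begin{rem}
This is the step that rules out the local irrational rotations of \cite{HM,T}, whatever their angle.
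\end{rem}

We turn to paths whose slopes decrease. The images of $I_t$ can then overlap, and the next lemma shows that the smaller one carries little mass. In the next two lemmas, $p$ is a cusp, $f$ generates the germs at $p^+$ of its stabilizer, and $f$ is affine on $[p,p+t_0]$ with slope $\rho<1$. The constant $L$ also works for $f$. By \eqref{eq.denjoy},
\begin{equation}\label{eq.fund}
\kappa(f^r,\Delta)\le L\quad\text{for all }r\ge0\text{ and all }\Delta=[p+u,\,p+u/\rho)\subset I_{t_0}\text{ with }u>0.
\end{equation}

\begin{lem}\label{l.nested}
Given $M,\theta>0$, there is $a>1$ such that the following holds for all sufficiently small $t$. Let $g,g'\in G$ be affine on $I_{at}$ with distortion at most $M$. Suppose that $g(p)\ne g'(p)$, that $D_+g'(p)\le D_+g(p)$, and that $gI_t$ meets $g'I_t$. Then $J=g^{-1}g'I_t$ is contained in $I_{at}\setminus\{p\}$, and
\[
\sum_{r\ge0}\mu(f^rJ)\le\theta\, m(t).
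\]
\end{lem}

\begin{proof}
Lemma \ref{l.key}(1), applied to $I_{at}$, gives $|g'(p)-g(p)|\ge\rho^2a\,|g'I_t|$. So for large $a$ we have $g(p)<g'(p)\in gI_t$. Thus $J$ starts at $p+u$ for some $0<u<t$, has length at most $u/(\rho^2a)$, and lies in $\Delta=[p+u,p+u/\rho)\subset I_{at}$. By \eqref{eq.fund},
\[
\sum_{r\ge0}\mu(f^rJ)\le e^L\,\frac{\mu(J)}{\mu(\Delta)}\,\mu\big((p,p+t/\rho)\big).
\]
If $p$ is an atom, the last factor is $o(m(t))$ and we are done. Otherwise it is at most $2m(t)$, and it remains to make $\mu(J)/\mu(\Delta)$ small.

Write $\Delta=f^q\Delta_0$ and $J=f^qJ_0$, where $\Delta_0=[p+u_0,p+u_0/\rho)$ and $\rho^2t_0\le u_0<\rho t_0$. As $\mu$ has full support, $\mu(\Delta_0)$ is bounded below. By \eqref{eq.fund}, it suffices to make $\mu(J_0)$ small.

Let $\varepsilon>0$. Every point has a punctured neighborhood of mass at most $\varepsilon$, and $|J_0|\le t_0/(\rho a)$. So for large $a$, depending only on $\varepsilon$, the mass of $J_0$ is at most $\varepsilon$ plus the mass of its heaviest point. Now $J_0$ is the image of $I_t$ under a map of distortion at most $2M+L$. Each point $p+v\in I_t$ with $v>0$ has mass at most $m(2v)-m(v)$, which is $o(m(t))$ by \eqref{eq.slow}, and $p$ has mass $0$. For small $t$, no point of $J_0$ therefore carries more than half of its mass, and $\mu(J_0)\le2\varepsilon$.
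\end{proof}

A path is \emph{descending} if its slopes are strictly decreasing, and \emph{simple} if it never visits a point twice. The \emph{product} of a path of length $n$ is $g_n$.

\begin{lem}\label{l.desc}
Let $\Sigma\subset G$ be finite. Every right neighborhood of $p$ contains an open interval on which the products of all descending $\Sigma$-paths from $p$ have uniformly bounded distortion.
\end{lem}

\begin{proof}
Take $a$ from Lemma \ref{l.nested}, for $M=4L$ and $\theta=e^{-4L}/2$. Let $t$ be small, and set $I=I_t$ and $\widehat I=I_{at}$. We prove by induction on $n$ that every simple descending path of length $n$ from $p$ satisfies
\begin{equation}\label{eq.cost}
\sum_{k=0}^n\mu(g_kI)\le2.
\end{equation}
Assume this for all lengths smaller than $n$.

\smallskip
\emph{Consequences of the induction hypothesis.} By \eqref{eq.slow}, we can assume $e^{4L}\mu(\widehat I\setminus I)\le\mu(I)$. Then $\kappa(g_k,\widehat I)\le4L$ implies $\mu(g_k\widehat I)\le2\mu(g_kI)$. Using \eqref{eq.denjoy} and induction on $k$, we get $\kappa(h,\widehat I)\le4L$ for the product $h$ of any simple descending path of length at most $n$. Applying Lemma \ref{l.key}(2) one step at a time, we see that $h$ is affine on $\widehat I$, and that all elements of $\Sigma$ are affine on $h\widehat I$.

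Suppose that appending $s\in\Sigma$ to such a path gives a descending path which is no longer simple. Then $sh(p)=h'(p)$, where $h'$ is the product of a prefix. Comparing germs at $p^+$, we obtain
\begin{equation}\label{eq.erase}
sh=h'f^r\quad\text{on }\widehat I,\text{ for some }r\ge1.
\end{equation}
We refer to passing to this prefix as \emph{erasing a loop}.

\smallskip
\emph{The induction step.} Take a simple descending path $s_1,\ldots,s_n$. If the intervals $g_kI$ are disjoint, \eqref{eq.cost} is clear. Otherwise, let $j$ be the least index such that $g_jI$ meets $g_iI$ for some $i<j$. Then $\sum_{k<j}\mu(g_kI)\le1$, and Lemma \ref{l.nested} applies to $J=g_i^{-1}g_jI$.

For $j\le k\le n$ we construct a simple descending path $\pi_k$ of length at most $i+k-j<n$, with product $h_k$, and an integer $r_k\ge0$, such that
\[
g_kI=h_kf^{r_k}J.
\]
Start with $\pi_j=(s_1,\ldots,s_i)$ and $r_j=0$. Given $\pi_k$, the element $s_{k+1}$ is affine on $h_k\widehat I\supset g_kI$, so its slope there is smaller than $1$. Appending it to $\pi_k$ therefore gives a descending path. If this path is simple, call it $\pi_{k+1}$ and set $r_{k+1}=r_k$. Otherwise erase a loop, and set $r_{k+1}=r_k+r$ with $r$ as in \eqref{eq.erase}.

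The paths $\pi_k$ with a given value of $r_k$ are distinct prefixes of one simple descending path of length smaller than $n$. So the sum of $\mu(h_kI)$ over these $k$ is at most $2$. Hence
\[
\sum_{k=j}^n\mu(g_kI)\le e^{4L}\sum_{k=j}^n\frac{\mu(f^{r_k}J)}{\mu(I)}\,\mu(h_kI)\le2e^{4L}\theta=1.
\]
This proves \eqref{eq.cost}.

\smallskip
By erasing loops as they appear, we see that the product of any descending path from $p$ coincides on $\widehat I$ with $hf^r$, where $r\ge0$ and $h$ is the product of a simple descending path. By \eqref{eq.fund}, its distortion on $(p+\rho t,p+t)$ is at most $5L$.
\end{proof}

We say that $u\in G$ is \emph{descending on} an open interval $U$ if it is the product of a $\Sigma$-path which is descending from every point of $U$.

\begin{prop}\label{p.discrete}
Let $\Sigma\subset G$ be finite, and let $U$ be an open interval containing two points of $X$. Let $\tau_n\in G$ be affine on $U$, and converge there to a non-constant affine map $\tau$. Suppose that $\tau_n=v_n^{-1}s_nu_n$, where $s_n\in S$, $u_n$ is descending on $U$, and $v_n$ is descending on $\tau_nU$. Then the restrictions $\tau_n|_U$ take finitely many values.
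\end{prop}

\begin{proof}
If $U$ contains a gap, then $\tau_n|_U$ is determined by the image of this gap, which is a gap of length bounded below. Otherwise, after shrinking $U$, we can assume $U\subset X$. Then $\tau U\subset X$ as well. Suppose that the $\tau_n|_U$ are pairwise distinct.

By Lemmas \ref{l.dense} and \ref{l.desc}, the $u_n$ have bounded distortion on an open interval $U_1\subset U$. By the same lemmas, for large $n$ the $v_n$ have bounded distortion on an open interval $U_2$ with closure in $\tau U_1$. So for large $n$, the maps $\tau_n$ have bounded distortion on $\tau_n^{-1}U_2\subset U_1$. On any open interval $U_3$ with closure in $U_2$, the elements $\tau_{n+1}\tau_n^{-1}$ are then affine, non-trivial, of bounded distortion, and they converge to the identity.

Among any two cusps in $U_3$, one is moved by infinitely many of these elements. At that cusp, Lemma \ref{l.key}(1) fails for $g=\id$ and $g'=\tau_{n+1}\tau_n^{-1}$.
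\end{proof}

\section{Expanding rays}

We now expand all active right sides by finitely many elements, and show that the expansions of neighboring points stay close. Given a finite set $B_1\supset B$, a number $\delta>0$, and an active side $x^+$, let $N(x)$ be the component of $(x-\delta,x+\delta)\setminus B_1$ containing the points just to the right of $x$.

\begin{lem}\label{l.rule}
There are finite sets $B\subset B_1\subset P$ and $\mathcal E\subset G$, and $\delta>0$, with the following properties. The points of $B_1$ are more than $2\delta$ apart. For each active side $x^+$, some $e_x\in\mathcal E$ is affine on $N(x)$ with slope at least $2$, and fixes the endpoint of $N(x)$ belonging to $B_1$, if there is one.
\end{lem}

\begin{proof}
By Lemma \ref{l.expand}, each accumulation point of $P$ outside $P$ has a neighborhood on which some element is affine with slope at least $2$. By Lemma \ref{l.tame}, each $c\in P$ has a neighborhood each half of which either avoids $P$, or is expanded affinely, with slope at least $2$, by an element fixing $c$.

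Finitely many of these neighborhoods cover the compact set of accumulation points of $P$. Let $B_1$ consist of $B$ and of those of their centers which lie in $P$, and add the neighborhoods of the points of $B$ to the cover. For small $\delta$, each $N(x)$ lies in a member of the cover, which we take centered at the endpoint of $N(x)$ in $B_1$ when there is one. If the center is in $B_1$, then $N(x)$ lies in one half, and that half meets $P$. The required element is the one attached to this neighborhood or half-neighborhood.
\end{proof}

It follows that $e_xN(x)\supset N(e_x(x))$. The \emph{ray} of an active side $x^+$ is defined by
\[
x_0=x,\qquad x_{k+1}=e_{x_k}(x_k),\qquad \alpha_k=e_{x_{k-1}}\cdots e_{x_0}.
\]
The element $\alpha_k^{-1}$ is affine and descending on $N(x_k)$, for $\Sigma=\mathcal E^{-1}$, and maps it into $N(x)$.

Let $s\in S$ and $y=s(x)$, and let $(y_l,\beta_l)$ be the ray of $y^+$. For $\eta>0$, let $k$ and $l$ be the least indices such that $D_+\alpha_k(x)\ge\eta$ and $D_+(\beta_ls)(x)\ge\eta$. We call the germ of $\beta_ls\alpha_k^{-1}$ at $x_k^+$ a \emph{transition}.

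\begin{prop}\label{p.fellow}
There is a finite subset of $G$ whose germs include all transitions.
\end{prop}

\begin{proof}
Let $C\ge2$ be such that all slopes of elements of $S\cup\mathcal E$ lie in $[1/C,C]$. We view a transition as an affine map $\tau$ of the line. Its slope lies in $[1/C,C]$. Since $s$ is affine on $N(x)$, the element $\beta_ls\alpha_k^{-1}$ coincides with $\tau$ on the interval
\[
V=N(x_k)\cap\tau^{-1}N(y_l).
\]
Each endpoint of $V$ is of one of three kinds. It is at distance at least $\delta/C$ from $x_k$; or it is an endpoint $c\in B_1$ of $N(x_k)$; or it is $\tau^{-1}(c')$ for an endpoint $c'\in B_1$ of $N(y_l)$.

\smallskip
\emph{Step 1. For each $\varepsilon>0$, finitely many affine maps occur as transitions with $|V|\ge\varepsilon$.} Otherwise, take pairwise distinct such maps $\tau_n$. Passing to a subsequence, they converge to an affine map $\tau$, their intervals $V_n$ converge to an open interval $V_\infty$, and their base points converge to some $z\in\overline{V_\infty}$, which is an accumulation point of $P$.

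We check that $V_\infty$ contains two points of $X$. This is clear if $z\in V_\infty$. If $z$ is an endpoint, we can assume that the corresponding endpoint of $V_n$ is $c$ for all $n$, or $\tau_n^{-1}(c')$ for all $n$. In the first case the side of $c$ facing $V_\infty$ is periodic, hence active. In the second case, likewise, $\tau V_\infty$ contains infinitely many points of $P$, and their preimages under $\tau$ are limits of points of $P$. Now Proposition \ref{p.discrete}, applied to a slightly smaller interval, gives a contradiction.

\smallskip
\emph{Step 2. The lengths $|V|$ are bounded below.} Fix $x$ and $s$, and let $\eta$ increase from $0$. We get a sequence of transitions, starting with a germ of $s$. Each is obtained from the previous one by increasing $k$, or $l$, or both, by one.

Call a transition \emph{short} if $|V|<\delta/C^2$. Its interval $V$ then has one endpoint $c$ and one endpoint $\tau^{-1}(c')$. The element $e_{x_k}$ fixes $c$, the element $e_{y_l}$ fixes $c'$, and the next pair of base points is still within $\delta$ of $c$ and $c'$. So if the next transition is also short, its interval is $V$ or $e_{x_k}V$, and is not shorter than $V$.

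It is thus enough to consider a short transition which comes first in its sequence, or comes right after one that is not short. By Step 1, its affine map belongs to a fixed finite set. So $|V|=|\tau^{-1}(c')-c|$ takes finitely many positive values.

\smallskip
By the two steps, only finitely many affine maps $\tau$ occur. For each of them, cut $[0,1)$ into finitely many intervals $[a,b)$ of length less than $\delta/C$, whose interiors avoid $B_1\cup\tau^{-1}B_1$. If a transition with affine map $\tau$ has its base point in $[a,b)$, then $V\supset(a,b)$. Hence a single element of $G$ represents all such transitions.
\end{proof}

\section{Heights of breakpoints}

Every open interval contains a point whose right side is level-finite: either a point outside $X$, or a cusp (Lemmas \ref{l.dense} and \ref{l.horizontal}). For each $c\in B$ such that $c^+$ is periodic, choose $f_c\in G$ fixing $c$, with slope smaller than $1$ at $c^+$. Choose also a point $c^*>c$ with level-finite right side, such that $f_c$ is affine on $[c,c^*]$.

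For $x\in[0,1)$, define a graph $\Gamma_x$. Its vertices are the germs at $x^+$ of the elements of $G$, which we also view as affine maps. We join $g$ to $sg$ for all $s\in S$, and we join $g$ to $f_cg$ whenever $g(x)\in[c,c^*)$. The graph is connected and locally finite. Write $\lambda(g)=D_+g(x)$ for the slope of a vertex. Right multiplication by any $h\in G$ is an isomorphism $\Gamma_{h(x)}\to\Gamma_x$ which multiplies all slopes by the same constant.

Let $H_x(A)$ be the component of the identity in the subgraph $\{1/A\le\lambda\le A\}$. Then $x^+$ is level-finite if and only if all the $H_x(A)$ are finite. We enlarge $C$ so that it bounds the ratio of the slopes of adjacent vertices.

\begin{lem}\label{l.valley}
There is $K\ge1$ such that the following holds in $\Gamma_x$, for every active side $x^+$.
\begin{enumerate}
\item If two vertices of slope at least $\eta$ are joined inside $\{\lambda\le A\}$, then they are joined inside $\{\eta/K\le\lambda\le A\}$.
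\item Every vertex $g$ with $\lambda(g)\le A$ is joined inside $\{\lambda\le A\}$ to a vertex of slope at least $A/K$, by a path whose length is bounded in terms of $A/\lambda(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
For a vertex $g$, let $(\alpha_k)$ be the ray of $g(x)^+$, and let $\pi_\eta(g)$ be the first vertex $\alpha_kg$ of slope at least $\eta$. Each edge corresponds to a word of bounded length in $S$. So by Proposition \ref{p.fellow}, there is $R$ such that $\pi_\eta$ sends adjacent vertices to vertices at distance at most $R$, for every $\eta$. We also take $R$ larger than the word lengths of the elements of $\mathcal E$. Set $K_0=C^{R+1}$ and $K=C^{2R+1}$.

For (1), apply $\pi_{\eta'}$ to the given path, with $\eta'=\eta/K_0$. Edges with both slopes at least $\eta'$ are unchanged. For any other edge, one of the two images has slope in $[\eta',C\eta']$. A geodesic between the two images then has all its slopes in $[\eta/K,\eta]$, and $\eta\le A$.

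For (2), follow the vertices $\alpha_kg$ until the slope first reaches $A/K_0$, joining consecutive ones by geodesics. The slope at least doubles at each step.
\end{proof}

\begin{prop}\label{p.finite}
Every right side is level-finite.
\end{prop}

\begin{proof}
Fix $A\ge K$. We first show that \emph{if $H_x(A)$ is finite and has a vertex $g$ with $g(x)=c\in B$, then $c^+$ is level-finite.} Suppose not. Then $c^+$ is active, hence periodic, and some $H_c(A_1)$ is infinite. For large $k$, the set $H_c(A_1)f_c^kg\subset\Gamma_x$ is infinite and connected, and its slopes lie in $[\eta,A]$ for some $\eta>0$. It is joined to $g$ by the path $g,f_cg,\ldots,f_c^kg$, along which slopes decrease.

So the component of the identity in $\{\lambda\le A\}$ has infinitely many vertices of slope at least $\eta$. By Lemma \ref{l.valley}(2) and local finiteness of the graph, it has infinitely many vertices of slope at least $A/K\ge1$. By Lemma \ref{l.valley}(1), these all belong to $H_x(A)$, a contradiction.

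Let $B^*$ be the finite set formed by $B$ and by the points $c^*$ and $f_c(c^*)$. Let $N$ be the largest cardinality of $H_b(A^2)$, for $b\in B^*$ with $b^+$ level-finite.

Take any level-finite side $y^+$. We slide the base point to the left. Let $x\le y$ be the largest point that is sent into $B^*$ by one of the finitely many affine maps in $H_y(A)$. It exists, and $x\ge0$, because $0\in B^*$. For $g\in H_y(A)$, the interval $g((x,y])$ avoids $B^*$. So the edges at $g$ are the same for the base points $x$ and $y$, and they lead to the same affine maps. Hence $H_x(A)=H_y(A)$.

This finite graph has a vertex $g$ with $b=g(x)\in B^*$. The side $b^+$ is level-finite, by the first part of the proof if $b\in B$, and by construction otherwise. Since $H_x(A)g^{-1}\subset H_b(A^2)$, we conclude that $H_y(A)$ has at most $N$ vertices.

Finally, let $z\in[0,1)$ be arbitrary. Any finite connected part of $H_z(A)$ containing the identity is contained in $H_y(A)$, for all $y>z$ close enough to $z$. We can choose such a $y$ with $y^+$ level-finite. So $H_z(A)$ has at most $N$ vertices.
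\end{proof}

A positive function $\ell$ is \emph{proper} if the sets $\{\ell\ge\eta\}$ are finite for all $\eta>0$.

\begin{prop}\label{p.height}
There are a countable dense invariant set $P'\subset(0,1)$ containing $P\cap(0,1)$, and a proper function $\ell:P'\to(0,\infty)$ satisfying \eqref{eq.height}.
\end{prop}

\begin{proof}
We first define $\ell$ on the orbit of each $b\in B\cap(0,1)$, taking one $b$ in each orbit. If $b^+$ is not active, let $\ell(y)$ be the length of the gap whose left endpoint is $y$. This is proper and satisfies \eqref{eq.height}.

Suppose that $b^+$ is active, hence periodic, and let $\rho=D_+f_b(b)$. For a vertex $g$ of $\Gamma_b$, let $\sigma(g)\ge\lambda(g)$ be the infimum of the numbers $A$ such that $g$ is joined inside $\{\lambda\le A\}$ to a vertex fixing $b$. If $h$ fixes $b$, then $\sigma(gh)=\sigma(g)\lambda(h)$. So we can define
\[
\ell(g(b))=\lambda(g)/\sigma(g)\in(0,1].
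\]

To see that $\ell$ is proper, suppose $\ell(y)\ge\eta$, with $y=g(b)$. Then $g$ is joined inside $\{\lambda\le A\}$, for $A=2\lambda(g)/\eta$, to a vertex $h$ fixing $b$. Prolonging the path through $f_b^{-1}h,f_b^{-2}h,\ldots$, we can assume $\rho A<\lambda(h)\le A$. Multiplying on the right by $h^{-1}$, we can assume $h=\id$. Then $1\le A<1/\rho$ and $\lambda(g)\ge\eta/2$. By Lemma \ref{l.valley}(1), the vertex $g$ lies in $H_b(A')$ with $A'=\max\{1/\rho,2K/\eta\}$. This set is finite by Proposition \ref{p.finite}.

If $y=g(b)$ and both $\ell(y)$ and $\ell(sy)$ are at most $1/C$, then $\lambda(sg)\le\sigma(g)$ and $\lambda(g)\le\sigma(sg)$. Hence $\sigma(sg)=\sigma(g)$, that is, $\ell(sy)=D_+s(y)\ell(y)$. As $\ell$ is proper, this gives \eqref{eq.height}.

Finally, in each gap $J=(a,a')$ add the points $a+k2^{-n}|J|$, with $k$ odd and $0<k<2^n$, and give them the value $2^{-n}|J|$. Since $G$ permutes the gaps affinely, the resulting set $P'$ and function $\ell$ have all the required properties.
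\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
The implication (1)$\Rightarrow$(2) is the theorem of Ghys and Sergiescu, and (2)$\Rightarrow$(3)$\Rightarrow$(4) is clear. Assume (4), and take $P'$ and $\ell$ from Proposition \ref{p.height}. Say that $y$ \emph{precedes} $z$ if $\ell(y)>\ell(z)$, or if $\ell(y)=\ell(z)$ and $y<z$. We agree that $0$ and $1$ precede all points of $P'$. Each point has finitely many predecessors.

Define a binary tree of open intervals, called \emph{nodes}. The root is $(0,1)$. The two children of a node are obtained by cutting it at the point of $P'$ which precedes all its other points of $P'$. Every point of $P'$ is eventually used as a cut. Matching this tree with the tree of standard dyadic intervals gives an order isomorphism from $P'$ to the dyadic rationals of $(0,1)$. It extends to a homeomorphism $\psi$ of $[0,1]$. In particular, the lengths of the nodes tend to $0$ with their depth.

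An interval $(a,b)$ with endpoints in $P'\cup\{0,1\}$ is a node if and only if $a$ and $b$ precede all points of $P'\cap(a,b)$. Necessity follows by induction on the depth. For sufficiency, consider the smallest node containing $(a,b)$. Its cut point lies in $(a,b)$, so neither $a$ nor $b$ can be interior to this node.

Fix $s\in S$. Let $E$ be the finite set formed by $B$ and by the points $y\in P'$ at which the equality in \eqref{eq.height} fails. Consider the nodes of a fixed large depth, so that none of them contains a point of $E$. On such a node $(a,b)$, the map $s$ is affine. It multiplies $\ell$ by one constant on $P'\cap[a,b]\setminus E$, so it preserves precedence on this set. If an endpoint, say $a$, lies in $E$, then $s(a)$ still precedes all points of $P'\cap(s(a),s(b))$ when the depth is large, because $s(a)$ has finitely many predecessors.

Hence $(s(a),s(b))$ is a node, and $s$ maps the subtree below $(a,b)$ onto the subtree below $(s(a),s(b))$. Therefore $\psi s\psi^{-1}$ maps each standard dyadic interval of that depth affinely onto a standard dyadic interval. It belongs to $F$, and so $\psi G\psi^{-1}\le F$.
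\end{proof}

Corollary \ref{c.char} follows from Theorem \ref{t.main} and Lemma \ref{l.tame}.

\section{Locally moving groups}\label{s.lm}

A group of homeomorphisms of $(0,1)$ is \emph{locally moving} if, for every open subinterval $I$, the elements supported in $I$ have no common fixed point in $I$. It has \emph{independent groups of germs} at the endpoints if any germ of the group at $0$ and any germ of the group at $1$ are realized by one element. We use the following results of Brum, Matte Bon, Rivas, and Triestino \cite{BMRT}; the last statement is also recalled in \cite[Section 4]{T}.

\begin{thm}\label{t.bmrt}
Let $G$ be a locally moving group of orientation-preserving homeomorphisms of $(0,1)$. Then its action is minimal, and the intersection of its non-trivial normal subgroups is non-trivial. If moreover $G$ has independent groups of germs, then every faithful action of $G$ on $[0,1]$ by orientation-preserving $C^1$ diffeomorphisms, without global fixed points in $(0,1)$, is semi-conjugate on $(0,1)$ to the standard action.
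\end{thm}

\begin{proof}[Proof of Corollary \ref{c.lm}]
Subgroups of $F$ act faithfully by $C^\infty$ diffeomorphisms. Conversely, take a faithful action of $G$ on $[0,1]$ by orientation-preserving $C^2$ diffeomorphisms. The kernels of its restrictions to the components of the complement of the set of global fixed points have trivial intersection. By Theorem \ref{t.bmrt}, one of these kernels is trivial, and the action on that component is semi-conjugate to the standard one.

Since the standard action is minimal, the semi-conjugacy is continuous and surjective. After rescaling the component, and reflecting it if necessary, we obtain condition (4) of Theorem \ref{t.main}. Hence $G$ is conjugate to a subgroup of $F$.
\end{proof}

\end{document}
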